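\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\begin{center}
{\LARGE\bf Closing the greatest gaps of $\langle p,q\rangle$:\\[1mm]
a short proof of a theorem of Knebl, Kunz and Waldi}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\begin{abstract}
Knebl, Kunz and Waldi proved that adding the $l$ greatest gaps to a numerical semigroup with two generators gives a Weierstra\ss\ semigroup. We give a short algebraic proof which uses neither differentials on curves nor the geometry of the space of nodal curves. It also yields their criterion for a nodal curve to have a given semigroup, and it is valid in every characteristic not dividing twice the product of the generators.
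\end{abstract}

\section*{Introduction}

Fix relatively prime integers $1<p<q$ and an algebraically closed field $K$ whose characteristic is $0$ or a prime not dividing $2pq$. A \emph{curve of type $p,q$} is a curve $C\subset\mathbb A^2(K)$ with an equation
$$
F=Y^p-X^q+\sum_{\nu p+\mu q<pq}a_{\nu\mu}X^\nu Y^\mu=0\qquad(a_{\nu\mu}\in K).
$$
It is \emph{nodal} if each of its singular points is a node, that is, a singular point where the Hesse determinant $\Hess_F$ is not zero. The smooth projective model of $C$ has a single point $P$ at infinity. The pole orders of the functions regular outside $P$ form the \emph{Weierstra\ss\ semigroup} $H(C)$. It contains $H_{pq}:=\langle p,q\rangle$, and a gap of $H_{pq}$ lying in $H(C)$ is said to be \emph{closed}. Put $c:=(p-1)(q-1)$ and $d:=c/2$, the number of gaps of $H_{pq}$. For $0\le l\le d$ let $H^{(l)}$ be the union of $H_{pq}$ and its $l$ greatest gaps.

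Knebl, Kunz and Waldi showed in characteristic $0$ that \emph{$H^{(l)}$ is the Weierstra\ss\ semigroup of a nodal curve of type $p,q$ with $l$ nodes} ([KKW2], Theorem 3.2 and its proof). Special cases had been obtained by Rim and Vitulli [RV], who treated the hyperordinary semigroups, and by Coppens and Kato [CK], who treated $q=p+1$ by deforming a union of lines. The purpose of this note is a simpler proof of the general statement (Theorem \ref{main}).

The proof in [KKW2] finds $H(C)$ through a determinantal criterion. This rests on the genus formula and the description of holomorphic differentials by adjoint curves in [KKW1]. To construct $C$ it reduces to $K=\mathbb C$ and intersects analytic branches of the hypersurface of singular curves. Two observations replace these steps.

The first is that the ideal of the nodes multiplies the normalization into the coordinate ring of $C$, where no function has pole order $c-1$. Together with a count of dimensions this already determines $H(C)$ (Proposition \ref{closed}). The criterion of [KKW2] becomes a by-product (Corollary \ref{criterion}) and is not needed for the theorem. The second is that one can follow all $c$ critical points of $F$ during a deformation, including those off the curve. Since $F$ never has more than $c$ of them, no unforeseen singularity can appear. One Jacobian determinant and the Nullstellensatz then produce the curve directly over $K$ (Section 3).

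From [KKW2] we keep the plan of starting with the Lissajous curve, selecting $l$ of its nodes by a non-zero minor and smoothing the others. That paper builds on Pecker [P] and Benedetti--Risler [BR], and the independent smoothing of nodes goes back to Severi and Brusotti. The bound $c$ for the number of critical points is implicit in [KKW2], Section 1. In characteristic $0$ the statement of Proposition \ref{closed} is a form of what [KKW1], Section 4 obtains from adjoints. Our proof of it adapts the use of symmetry for value sets which is familiar from one-dimensional local rings (Kunz [Ku], J\"ager [J]). No result of these works is assumed below. We use only textbook facts on function fields, nodes and power series, and Section 1 proves the known properties of curves of type $p,q$ that we need.

\section{Pole orders on a curve of type $p,q$}

Each integer has a unique expression $n=ap+bq$ with $a\in\mathbb Z$ and $0\le b<p$, and it lies in $H_{pq}$ exactly when $a\ge0$. From $c-1-n=(-1-a)p+(p-1-b)q$ we get the symmetry
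$$
n\in H_{pq}\iff c-1-n\notin H_{pq}.\leqno(1)
$$
Let $0=h_1<h_2<\cdots$ be the elements of $H_{pq}$. By (1) exactly $d$ of them are less than $c$, and the gaps of $H_{pq}$, in \emph{decreasing} order, are
$$
\gamma_j:=c-1-h_j\qquad(j=1,\dots,d).
$$
Give $X$ and $Y$ the degrees $p$ and $q$, and let $M_j$ be the monomial $X^aY^b$ of degree $h_j$ with $b<p$.

\begin{Lemma}
A curve $C:F=0$ of type $p,q$ is irreducible. In its function field $L=K(x,y)$ the coordinate $x$ has only one pole $P$, and $\ord_Px=-p$, $\ord_Py=-q$.
\end{Lemma}

\begin{proof}
Let $L=K(x,y)$ be the function field of an irreducible factor $G$ of $F$. As $F$ is monic in $Y$, the function $x$ is not constant, and its pole divisor has degree $[L:K(x)]=\deg_YG\le p$. For a pole $P$ of $x$ put $u:=-\ord_P(x)/p>0$ and $v:=-\ord_P(y)/q$. If $u\ne v$, one term of the equation $F(x,y)=0$ has pole order $pq\max(u,v)$ and all others have smaller pole order, which is impossible. So $u=v$, and $p$ divides $\ord_Px$. Hence the pole divisor of $x$ is $pP$, we have $u=v=1$, and $G$ is a constant multiple of $F$.
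\end{proof}

Let $A:=K[x,y]$ and let $B$ be its integral closure in $L$. Since $y$ is integral over $K[x]$, the ring $B$ consists of the functions with no pole except $P$. Write $\deg f:=-\ord_Pf$, and for a subspace $V\subset B$ let $\deg V\subset\mathbb N$ be the set of degrees of its non-zero elements. By definition $\deg B=H(C)$. The $M_j(x,y)$ form a basis of $A$ and have the distinct degrees $h_j$, so $\deg A=H_{pq}$.

If $\deg f=\deg g$, then some $f-\lambda g$ with $\lambda\in K$ is zero or has smaller degree. Choosing one element of $V$ for each degree in $\deg V$ therefore gives a basis of $V$. It follows that
$$
\dim_KW/V=\#(\deg W\setminus\deg V)\quad\text{for subspaces }V\subset W\subset B.\leqno(2)
$$

\section{Which gaps are closed by the nodes?}

Given points $P_1,\dots,P_l\in K^2$, let $v_j\in K^l$ be the column with the entries $M_j(P_1),\dots,M_j(P_l)$, and put
$$
D_l(P_1,\dots,P_l):=\det(v_1,\dots,v_l),\qquad D_0:=1.
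$$

\begin{Proposition}\label{closed}
Let $C$ be a nodal curve of type $p,q$ with exactly $l$ nodes $P_1,\dots,P_l$. Then exactly $l$ gaps of $H_{pq}$ are closed in $H(C)$. The gap $\gamma_j$ is closed if and only if $v_j$ is not a linear combination of $v_1,\dots,v_{j-1}$.
\end{Proposition}

\begin{proof}
Let $I\subset A$ be the ideal of the functions vanishing at all nodes. The completed local ring $K[[U,V]]/(UV)$ of a node has codimension $1$ in its normalization $K[[U]]\times K[[V]]$. So the $A$-module $B/A$ is the direct sum of the residue fields of the nodes, and
$$
\dim_KB/A=l=\dim_KA/I,\qquad IB\subset A.
$$
By (2) the sets $\Gamma:=H(C)\setminus H_{pq}$ and $\Sigma:=H_{pq}\setminus\deg I$ both have $l$ elements.

Let $\gamma=\deg f\in\Gamma$ with $f\in B$. By (1) we have $c-1-\gamma\in H_{pq}$. If this number were the degree of some $g\in I$, then $fg\in A$ would have degree $c-1\notin H_{pq}$. Thus $\gamma\mapsto c-1-\gamma$ maps $\Gamma$ into $\Sigma$, and by counting onto $\Sigma$.

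Hence $\gamma_j$ is closed if and only if $h_j\notin\deg I$. Finally, $h_j\in\deg I$ means that some polynomial $M_j-\sum_{k<j}\lambda_kM_k$ vanishes at all nodes, i.e.\ that $v_j=\sum_{k<j}\lambda_kv_k$.
\end{proof}

In particular $\gamma_1,\dots,\gamma_l$ are all closed precisely when $v_1,\dots,v_l$ are linearly independent:

\begin{Corollary}\label{greatest}
In the situation of Proposition \ref{closed} we have $H(C)=H^{(l)}$ if and only if $D_l(P_1,\dots,P_l)\ne0$.
\end{Corollary}

This is all that Section 3 requires, but the general criterion ([KKW2], Theorem 2.3) follows just as quickly. Let $H$ be a numerical semigroup containing $p$ and $q$, let $J:=\{j\le d\mid\gamma_j\in H\}$ and $l:=\#J$. For points $P_1,\dots,P_l$ let $D_H$ be the determinant with the columns $v_j$ $(j\in J)$, and let $D_{jk}$ arise from it by substituting $v_k$ for $v_j$. By \ref{closed} a nodal curve with semigroup $H$ must have $l$ nodes.

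\begin{Corollary}\label{criterion}
A curve $C:F=0$ of type $p,q$ is nodal with set of nodes $\{P_1,\dots,P_l\}$ and $H(C)=H$ if and only if
\begin{enumerate}
\item[(a)] $F=F_X=F_Y=0\ne\Hess_F$ at each $P_i$, and $\dim_KK[X,Y]/(F,F_X,F_Y)\le l$;
\item[(b)] $D_H\ne0$, and $D_{jk}=0$ whenever $j\in J$, $k\notin J$ and $k<j$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Either side forces the $P_i$ to be distinct. A singular point contributes at least $1$ to the dimension in (a), and a node exactly $1$. So (a) says that the $P_i$ are nodes and are the only singular points. By Cramer's rule (b) says that the $v_j$ with $j\in J$ are independent and that each other $v_k$ $(k\le d)$ is a combination of those with $j<k$. By \ref{closed} this means that $J$ indexes the closed gaps.
\end{proof}

Conditions (a) and (b) describe the points of the set $V_{pq}(H)$ of [KKW2], where the bound on the dimension is expressed by a Fitting ideal.

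\section{Smoothing of nodes and the semigroups $H^{(l)}$}

\begin{Theorem}\label{main}
For $0\le l\le d$ there is a nodal curve $C$ of type $p,q$ with exactly $l$ nodes and $H(C)=H^{(l)}$. In particular $H^{(l)}$ is a Weierstra\ss\ semigroup.
\end{Theorem}

The curve will come from the following standard fact, whose proof is recalled at the end.

\begin{Lemma}\label{coordinates}
Suppose that $N$ polynomials $f_1,\dots,f_N$ on $K^N$ vanish at a point $o$ where their Jacobian determinant is not zero. Then for any $S\subset\{1,\dots,N\}$ every Zariski neighborhood of $o$ contains a point at which $f_i=0$ for $i\in S$ and $f_i\ne0$ for $i\notin S$.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{main}]
a) \emph{The case $l=d$.} For $n\in\{p,q\}$ let $T_n$ be the monic Chebyshev polynomial of degree $n$, defined by $T_n(z+z^{-1})=z^n+z^{-n}$. Differentiation gives
$$
(z-z^{-1})\,T_n'(z+z^{-1})=n(z^n-z^{-n}).
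$$
If $\zeta$ is a primitive $2n$-th root of unity, the $n-1$ distinct elements $\zeta^k+\zeta^{-k}$ $(0<k<n)$ are therefore the zeros of $T_n'$. They are simple, and $T_n$ takes the values $2(-1)^k$ at them.

Consequently $E:=T_p(Y)-T_q(X)$ has $c$ critical points $P_1,\dots,P_c$, and $\Hess_E=-T_q''(X)T_p''(Y)$ vanishes at none of them. The values of $E$ at these points are $2(-1)^k-2(-1)^m$ with $0<k<p$ and $0<m<q$. As $p-1$ or $q-1$ is even, exactly half of the points lie on the Lissajous curve $E=0$, say $P_1,\dots,P_d$. This curve is thus a nodal curve of type $p,q$ with $d$ nodes.

By \ref{closed} all $d$ gaps are closed in its semigroup, so $D_d(P_1,\dots,P_d)\ne0$ by \ref{greatest}. Now let $l$ be arbitrary. The first $l$ columns of this determinant are independent, so after renumbering $P_1,\dots,P_d$ we also have $D_l(P_1,\dots,P_l)\ne0$.

\medskip
b) \emph{The deformation.} Set $F:=E+t_1M_1+\dots+t_dM_d$. Since $h_d<pq$, this defines a curve of type $p,q$ for every $t\in K^d$. On the space $K^d\times(K^2)^c$ of all $(t,Q_1,\dots,Q_c)$ consider the $d+2c$ polynomials
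$$
F(Q_i)\quad(1\le i\le d),\qquad F_X(Q_i),\ F_Y(Q_i)\quad(1\le i\le c).
$$
They vanish at $o:=(0,P_1,\dots,P_c)$. At this point the derivatives of the $F(Q_i)$ with respect to the coordinates of $Q_1,\dots,Q_c$ are zero, because the $P_i$ are critical points of $E$. So the Jacobian matrix at $o$ is block triangular, with determinant
$$
D_d(P_1,\dots,P_d)\cdot\prod_{i=1}^c\Hess_E(P_i)\ne0.
$$
The following open conditions hold at $o$:
\begin{enumerate}
\item[(i)] $Q_1,\dots,Q_c$ are distinct, $\Hess_F(Q_i)\ne0$ for all $i$, and $F(Q_i)\ne0$ for $i>d$;
\item[(ii)] $D_l(Q_1,\dots,Q_l)\ne0$.
\end{enumerate}
Lemma \ref{coordinates} gives a point $(t,Q_1,\dots,Q_c)$ which satisfies (i), (ii) and
\begin{enumerate}
\item[(iii)] $F_X(Q_i)=F_Y(Q_i)=0$ for all $i$, $F(Q_i)=0$ for $i\le l$, and $F(Q_i)\ne0$ for $l<i\le d$.
\end{enumerate}

c) \emph{The curve $C:F=0$ for this $t$.} The terms of highest degree in $F_X$ and $F_Y$ are $-qX^{q-1}$ and $pY^{p-1}$. By induction on the degree, $K[X,Y]/(F_X,F_Y)$ is spanned by the $c$ monomials $X^aY^b$ with $a<q-1$ and $b<p-1$. So $F$ has at most $c$ critical points, and $Q_1,\dots,Q_c$ are all of them. By (i) and (iii) the singular points of $C$ are exactly $Q_1,\dots,Q_l$, and they are nodes. By (ii) and Corollary \ref{greatest} we have $H(C)=H^{(l)}$.
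\end{proof}

\begin{proof}[Proof of Lemma \ref{coordinates}]
We may assume that the neighborhood is given by $g\ne0$ for a polynomial $g$ with $g(o)\ne0$. By the formal inverse function theorem the completed local ring of $K^N$ at $o$ is the power series ring $K[[f_1,\dots,f_N]]$. In it the $f_i$ with $i\in S$ generate a prime ideal which contains neither the unit $g$ nor any of the other $f_i$. Hence no power of $g\prod_{i\notin S}f_i$ lies in the polynomial ideal $(f_i\mid i\in S)$. By the Nullstellensatz this product is non-zero at some zero of the ideal.
\end{proof}

\end{document}
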